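\documentclass[a4paper,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^N}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title[Asymptotics at the edge of a crack]{A short proof of the asymptotics at the edge of a crack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Luca and Felli proved that a non-trivial solution of $-\Delta u=fu$ which vanishes on a crack is asymptotic, at a point of the edge, to a non-zero homogeneous harmonic function. We give a short proof of their theorem, for both of their classes of singular potentials and under fewer integrability conditions. The Almgren frequency is bounded by comparing the solution with a homogeneous extension of its boundary values. The asymptotic profile is then obtained from an elementary lemma on sequences in a Hilbert space. The proof uses no approximation of the domain, no Pohozaev identity and no compactness of scaled solutions.
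\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

This note concerns the behavior at the origin of solutions to
\begin{equation}\label{eq:P}
\left\{\begin{aligned}
-\Delta u&=fu &&\text{in }B_{\hat R}\setminus\Gamma,\\
u&=0 &&\text{on }\Gamma.
\end{aligned}\right.
\end{equation}
Here $B_{\hat R}$ is a ball in $\R^{N+1}$ with $N\ge2$, the crack $\Gamma$ is a closed portion of a hyperplane whose edge passes through $0$, and $f$ may be singular at $0$.

Since the work of Garofalo and Lin \cite{GL}, a standard way to exclude zeros of infinite order has been to bound the frequency function of Almgren \cite{Alm}. At boundary points this was done in \cite{AEK} for convex domains, in \cite{AE,KN} for Dini domains, and in \cite{FF} at conical points. The edge of a crack is more delicate, because solutions need not be of class $H^2$ there. The usual derivation of the Pohozaev identity, which serves to differentiate the frequency, is then not justified.

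De Luca and Felli \cite{DF} dealt with this by solving auxiliary problems on regular star-shaped domains and passing to the limit in their Pohozaev identities. They then found blow-up limits along subsequences, and used a Fourier expansion to show that the limit is unique and that the rate of vanishing is an exact power. De Luca \cite{D} later removed the geometric assumption \eqref{eq:star} below for smaller classes of potentials, again by approximation and blow-up. Fractional and Neumann analogues are treated in \cite{DFV} and \cite{FS}.

We prove the theorem of \cite{DF} in two steps. First, $u$ minimizes its energy in small balls. We compare it with the homogeneous function which has the same boundary values and whose degree is the frequency of $u$ at that radius. This single comparison bounds the frequency, and it involves first derivatives only. Homogeneous competitors are a familiar tool in free boundary problems, see Weiss \cite{W}. The closest use of them known to us is by Jeon and Petrosyan \cite{JP}, who deduce the monotonicity of a frequency from a family of Weiss formulas for almost minimizers of the thin obstacle problem. Another variational way to avoid boundary regularity, by one-sided inner variations in convex domains, appears in \cite{pLap}.

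Second, we straighten the crack and observe that the dyadic rescalings of the solution satisfy a diagonal linear recursion, up to summable relative errors. Such a sequence either decays faster than every exponential, which the first step forbids, or is asymptotic to a geometric sequence of eigenvectors. This gives at once the order of vanishing and the existence, uniqueness and non-triviality of the profile. The alternative is a Hilbert space version of classical theorems of Poincar\'e--Perron type, see Coffman \cite{C}. We prove it by an invariant cone argument like that of Merle and Zaag \cite{MZ}. That finite vanishing order and a Dini condition lead to an expansion is known for harmonic functions in other geometries, see Kenig and Zhao \cite{KZ}, Kriventsov and Li \cite{KL}, and Li \cite[Proposition 4.1]{L}. The last step in our Lemma \ref{l:seq} is a discrete form of the last step of Li's proof. The rest of his proof relies on compactness and on $C^1$ estimates up to the boundary, and such estimates fail at the edge of a crack.

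We now fix the setting. We write $x=(x',x_N,x_{N+1})\in\R^{N-1}\times\R\times\R$ and let
\[
\Gamma=\{x:x_{N+1}=0,\ x_N\ge g(x')\},\qquad
\tilde\Gamma=\{x:x_{N+1}=0,\ x_N\ge0\},
\]
where $g\in C^2(\R^{N-1})$, $g(0)=0$, $\nabla g(0)=0$ and
\begin{equation}\label{eq:star}
g(x')-x'\cdot\nabla g(x')\ge0\quad\text{for }|x'|<\hat R.
\end{equation}
The potential $f$ is measurable and bounded on $B_{\hat R}\setminus B_r$ for each $r>0$. Put
\[
\kappa=\frac{N-1}2,\qquad
Q_r(w)=\int_{B_r}|\nabla w|^2\,dx+\frac\kappa r\int_{\partial B_r}w^2\,dS,
\]
\[
\xi_f(r)=\sup_{x\in\overline{B_r}}|x|^2|f(x)|,\qquad
\eta(r,h)=\sup_{w\in H^1(B_r)\setminus\{0\}}\frac{\int_{B_r}|h|w^2\,dx}{Q_r(w)}.
\]
We assume one of the following two conditions:
\begin{gather}
\frac{\xi_f(r)}r\in L^1(0,\hat R);\tag{H1}\label{H1}\\
\nabla f\in L^\infty_{\rm loc}(B_{\hat R}\setminus\{0\})\quad\text{and}\quad
\frac{\eta(r,f)+\eta(r,x\cdot\nabla f)}r\in L^1(0,\hat R).\tag{H2}\label{H2}
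\end{gather}
Each is a part of the corresponding set of hypotheses in \cite{DF}. The iterated integrability conditions also required there, such as $\frac1r\int_0^r\xi_f(s)\frac{ds}s\in L^1(0,\hat R)$, will not be needed.

Let $H^1_\Gamma(B_r)$ be the closure in $H^1(B_r)$ of the functions in $C^\infty(\overline{B_r})$ that vanish near $\Gamma$, and define $H^1_{\tilde\Gamma}(B_r)$ likewise. A weak solution to \eqref{eq:P} is a function $u\in H^1_\Gamma(B_{\hat R})$ such that
\begin{equation}\label{eq:weak}
\int(\nabla u\cdot\nabla z-fuz)\,dx=0
\end{equation}
for all $z\in C_c^\infty(B_{\hat R}\setminus\Gamma)$.

The possible profiles are described by the eigenvalue problem
\begin{equation}\label{eq:eig}
-\Delta_{\Sp}\psi=\mu\psi\quad\text{in }\Sp\setminus\Sigma,\qquad
\psi\in H^1_0(\Sp\setminus\Sigma),
\end{equation}
where $\Sigma=\Sp\cap\tilde\Gamma$. By the spectral theorem its eigenfunctions span a dense subspace of $L^2(\Sp)$. As shown in Appendix \ref{app}, its distinct eigenvalues are
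\begin{equation}\label{eq:mu}
\mu_k=\frac{k(k+2N-2)}4,\qquad k=1,2,\dots
\end{equation}
The following statement contains \cite[Theorem 1.1]{DF}.

\begin{thm}\label{t:main}
Let $N\ge2$, let $\Gamma$ be as above, and let $f$ satisfy \eqref{H1} or \eqref{H2}. For every weak solution $u\not\equiv0$ to \eqref{eq:P} there are an integer $k_0\ge1$ and an eigenfunction $\psi\not\equiv0$ of \eqref{eq:eig}, with eigenvalue $\mu_{k_0}$, such that
\begin{equation}\label{eq:main}
\lambda^{-k_0/2}u(\lambda x)\to|x|^{k_0/2}\psi(x/|x|)\quad\text{in $H^1(B_1)$ as }\lambda\to0^+.
\end{equation}
\end{thm}

In Theorem \ref{t:coef} we also recover the limit of the frequency and the integral formula for $\psi$ given in \cite[Theorem 6.7]{DF}. Strong unique continuation follows from Theorem \ref{t:main}, and in fact already from Proposition \ref{p:finite}.

\begin{cor}
Under the same assumptions on $\Gamma$ and $f$, a weak solution to \eqref{eq:P} satisfying $\int_{B_r}u^2\,dx=O(r^k)$ as $r\to0^+$ for every $k$ vanishes identically.
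\end{cor}

Condition \eqref{H1} cannot be relaxed to $\xi_f(r)\to0$. Indeed, if $\psi$ is an eigenfunction for $\mu_k$, then $|x|^{k/2}\psi(x/|x|)\log|x|$ solves \eqref{eq:P} in $B_{1/2}$ with $\Gamma=\tilde\Gamma$ and $f=-(N-1+k)/(|x|^2\log|x|)$.

Section \ref{s:min} contains the minimality of $u$ and the construction of competitors, which are used in Section \ref{s:freq} to bound the frequency. We derive the recursion in Section \ref{s:str} and conclude in Section \ref{s:blow}. Apart from textbook facts on Sobolev spaces and the spectral theorem, the only result used without proof is classical interior unique continuation \cite{Ar}: if $\Omega$ is open and connected, $h\in L^\infty_{\rm loc}(\Omega)$, and a solution $w\in H^1_{\rm loc}(\Omega)$ of $-\Delta w=hw$ vanishes on a non-empty open set, then $w\equiv0$.

\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item[-] $B_r=\{x\in\R^{N+1}:|x|<r\}$, $\Sp=\partial B_1$, and $\Cy_t=(-\infty,t)\times\Sp$.
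\item[-] $\eps(r)=\xi_f(r)$ under \eqref{H1}, and $\eps(r)=\eta(r,f)+\eta(r,x\cdot\nabla f)$ under \eqref{H2}.
\item[-] $u$ is a fixed non-trivial weak solution to \eqref{eq:P}.
\item[-] $c$ and $C$ are positive constants, independent of the scale, which may change from line to line.
\end{itemize}

\section{Coercivity and minimality}\label{s:min}

Let $r=e^t$. The \emph{cylindrical transform} of $w\in H^1(B_r)$ is the function $W(s,\theta)=e^{\kappa s}w(e^s\theta)$ on $\Cy_t$. It satisfies
\begin{equation}\label{eq:cyl}
Q_r(w)=\int_{\Cy_t}\big(W_s^2+|\nabla_{\Sp}W|^2+\kappa^2W^2\big)\,ds\,dS.
\end{equation}
For smooth $w$ this follows from $\int_{B_r}|\nabla w|^2=\int_{\Cy_t}\big((W_s-\kappa W)^2+|\nabla_{\Sp}W|^2\big)$ by integrating the mixed term, and the general case follows by density. In particular $Q_r(w)$ is non-decreasing in $r$. Keeping only the last term in \eqref{eq:cyl} gives the Hardy inequality of \cite{WZ},
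\begin{equation}\label{eq:hardy}
\kappa^2\int_{B_r}\frac{w^2}{|x|^2}\,dx\le Q_r(w).
\end{equation}
Thus $Q_r^{1/2}$ is an equivalent norm on $H^1(B_r)$. Since $\kappa\ge\frac12$, under either assumption on $f$ we have
\begin{equation}\label{eq:form}
\int_{B_r}|f|w^2\,dx\le4\eps(r)Q_r(w)\quad\text{for all }w\in H^1(B_r).
\end{equation}
We shall often use the scaling law $Q_1(w(r\,\cdot))=r^{1-N}Q_r(w)$. By scaling from $r=1$, every $w\in H^1(B_r)$ has an extension
\begin{equation}\label{eq:ext}
\bar w\in H^1_0(B_{2r})\quad\text{with}\quad\int_{B_{2r}}|\nabla\bar w|^2\,dx\le CQ_r(w).
\end{equation}

\begin{lem}\label{l:dini}
We have $\eps(r)\to0$ as $r\to0^+$, and $\sum_{j\ge j_0}\eps(2^{-j})<\infty$ for some $j_0$.
\end{lem}

\begin{proof}
The function $\xi_f$ is non-decreasing, and \eqref{eq:ext} gives $\eta(r,h)\le C\eta(s,h)$ for $2r\le s<\hat R$. Hence $\eps(r)\le C\int_{2r}^{4r}\eps(s)\frac{ds}s$ for $4r<\hat R$. Both claims follow, because $\eps(s)/s$ is integrable.
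\end{proof}

Fix $r_0\in(0,\hat R)$ such that $\eps\le\frac1{16}$ on $(0,r_0]$. By \eqref{eq:form},
\begin{equation}\label{eq:coer}
E_r(w):=Q_r(w)-\int_{B_r}fw^2\,dx\ge\frac12Q_r(w)\quad\text{for }r\le r_0,\ w\in H^1(B_r).
\end{equation}

\begin{lem}\label{l:min}
Let $r\le r_0$. Then \eqref{eq:weak} holds for all $z\in H^1_0(B_r)\cap H^1_\Gamma(B_r)$, and
\begin{equation}\label{eq:min}
E_r(u)\le E_r(w)\quad\text{for all $w\in H^1_\Gamma(B_r)$ with $w=u$ on $\partial B_r$}.
\end{equation}
Moreover, for a.e.\ $r\in(0,r_0)$,
\begin{equation}\label{eq:green}
\int_{B_r}(|\nabla u|^2-fu^2)\,dx=\int_{\partial B_r}u\,\partial_ru\,dS.
\end{equation}
\end{lem}

\begin{proof}
Since $z\in H^1_0(B_r)$, there are cut-off functions $\chi_n\in C_c^\infty(B_r)$ with $\chi_nz\to z$ in $H^1(B_r)$. Since $z\in H^1_\Gamma(B_r)$, each $\chi_nz$ is an $H^1$-limit of functions in $C_c^\infty(B_r\setminus\Gamma)$. By \eqref{eq:form} we may pass to the limit in \eqref{eq:weak}. The choice $z=w-u$ then gives $E_r(w)-E_r(u)=E_r(w-u)\ge0$.

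To obtain \eqref{eq:green}, take $z(x)=u(x)\int_{|x|}^{r_0}\zeta(r)\,dr$ with an arbitrary $\zeta\in C_c^\infty(0,r_0)$ and apply Fubini's theorem.
\end{proof}

The next lemma supplies the competitors and is the only place where \eqref{eq:star} is used. It applies in particular to $\tilde\Gamma$, for every $r>0$. We write $\Sigma_r=\{\theta\in\Sp:r\theta\in\Gamma\}$.

\begin{lem}\label{l:hom}
Let $0<r<\hat R$, $\gamma>-\kappa$ and $\phi\in H^1_0(\Sp\setminus\Sigma_r)$. Then $|x|^\gamma\phi(x/|x|)\in H^1_\Gamma(B_r)$.
\end{lem}

\begin{proof}
By \eqref{eq:star}, $g(\lambda x')/\lambda$ is non-increasing in $\lambda>0$ as long as $|\lambda x'|<\hat R$. Therefore $x/|x|\in\Sigma_r$ whenever $x\in\Gamma$ and $0<|x|\le r$.

Choose $\phi_n\in C_c^\infty(\Sp\setminus\Sigma_r)$ converging to $\phi$ in $H^1(\Sp)$, and a smooth $\chi$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The functions $\chi(n|x|)|x|^\gamma\phi_n(x/|x|)$ are then smooth on $\overline{B_r}$ and vanish near $\Gamma$. As $\gamma+\kappa>0$, their cylindrical transforms converge to $e^{(\gamma+\kappa)s}\phi(\theta)$ in $H^1(\Cy_{\log r})$. The claim follows from \eqref{eq:cyl}.
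\end{proof}

\section{The Almgren type frequency function}\label{s:freq}

Let $U$ be the cylindrical transform of $u$ and let $V(s,\theta)=e^{2s}f(e^s\theta)$, so that $\int_{B_r}fw^2=\int_{\Cy_t}VW^2$ in the notation of \eqref{eq:cyl}. For $t\le t_0:=\log r_0$ and $r=e^t$ we set
\[
D(t)=E_r(u),\qquad H(t)=\int_{\Sp}U^2(t,\theta)\,dS=\frac1r\int_{\partial B_r}u^2\,dS.
\]
Both functions are locally absolutely continuous on $(-\infty,t_0]$, because $U\in H^1(\Cy_{t_0})$ and $VU^2\in L^1(\Cy_{t_0})$. By \eqref{eq:green} and \eqref{eq:cyl}, for a.e.\ $t$,
\begin{equation}\label{eq:der}
H'=2\int_{\Sp}UU_s\,dS=2D,\qquad D'=\int_{\Sp}U_s^2\,dS+G,
\end{equation}
where
\[
G(t)=\int_{\Sp}\big(|\nabla_{\Sp}U|^2+(\kappa^2-V)U^2\big)\,dS
\]
and all the integrands are evaluated at $s=t$.

If $H(t)=0$, then $w=0$ is admissible in \eqref{eq:min}, and $u=0$ in $B_r$ by \eqref{eq:coer}. Interior unique continuation in the connected set $B_{\hat R}\setminus\Gamma$, where $f$ is locally bounded, would then give $u\equiv0$. Hence $H>0$, and we may define
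\[
\ell(t)=\frac{D(t)}{H(t)}=\mathcal N(r)+\kappa,\qquad\text{where}\quad
\mathcal N(r)=\frac{r\int_{B_r}(|\nabla u|^2-fu^2)\,dx}{\int_{\partial B_r}u^2\,dS}
\]
is the usual frequency. Since $Q_r(u)\ge\kappa H(t)$, \eqref{eq:coer} gives $\ell\ge\kappa/2\ge\frac14$.

The following estimate takes the place of the Pohozaev identity.

\begin{lem}\label{l:key}
For a.e.\ $t<t_0$ we have $G(t)\ge\big(\ell(t)^2-8\eps(e^t)\ell(t)\big)H(t)$.
\end{lem}

\begin{proof}
The function $u$ is an $H^1$-limit of smooth functions vanishing near $\Gamma$. By Fubini's theorem, a subsequence of them converges in $H^1(\partial B_r)$ for a.e.\ $r$. Thus $U(t,\cdot)\in H^1_0(\Sp\setminus\Sigma_r)$ for a.e.\ $t=\log r$. Fix such a $t$, write $\ell=\ell(t)$, and let $w$ be the function with cylindrical transform
\[
W(s,\theta)=e^{\ell(s-t)}U(t,\theta),\qquad s\le t.
\]
It is homogeneous of degree $\ell-\kappa>-\kappa$ and equals $u$ on $\partial B_r$. Lemmas \ref{l:hom} and \ref{l:min} therefore give
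\begin{equation}\label{eq:comp}
E_r(w)\ge D(t)=\ell H(t).
\end{equation}
On the other hand, integrating in $s$ in \eqref{eq:cyl}, we find
\begin{equation}\label{eq:Ew}
2\ell E_r(w)=\ell^2H(t)+G(t)+\mathcal R,\qquad
\mathcal R=\int_{\Sp}(VW^2)(t,\theta)\,dS-2\ell\int_{\Cy_t}VW^2\,ds\,dS.
\end{equation}

Under \eqref{H1} we have $|V|\le\eps(r)$ for $s\le t$. Since $2\ell\int_{\Cy_t}W^2=H(t)\le Q_r(w)/\kappa$, it follows that $|\mathcal R|\le2\eps(r)H(t)\le4\eps(r)Q_r(w)$.

Under \eqref{H2} the function $V$ is locally Lipschitz, and both $VW^2$ and $\partial_s(VW^2)=(V_s+2\ell V)W^2$ are integrable on $\Cy_t$, because $\eps(r)<\infty$. Integrating this derivative over $\Cy_t$ gives
\[
\mathcal R=\int_{\Cy_t}V_sW^2\,ds\,dS=\int_{B_r}(2f+x\cdot\nabla f)w^2\,dx,
\]
so that $|\mathcal R|\le2\eps(r)Q_r(w)$.

In both cases $|\mathcal R|\le8\eps(r)E_r(w)$ by \eqref{eq:coer}. As $8\eps(r)\le\frac12\le2\ell$, we conclude from \eqref{eq:Ew} and \eqref{eq:comp} that
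\[
\ell^2H(t)+G(t)\ge\big(2\ell-8\eps(r)\big)E_r(w)\ge\big(2\ell-8\eps(r)\big)\ell H(t).\qedhere
\]
\end{proof}

\begin{prop}\label{p:finite}
There are $c,M>0$ such that $\int_{B_r}u^2\,dx\ge c\,r^{2M+2}$ for all $r\le r_0$.
\end{prop}

\begin{proof}
By \eqref{eq:der} and the Cauchy--Schwarz inequality, $\int_{\Sp}U_s^2\,dS\ge D^2/H=\ell^2H$. Together with Lemma \ref{l:key}, this yields
\[
\ell'=\frac{D'}H-2\ell^2\ge-8\eps(e^t)\,\ell\quad\text{a.e.\ in }(-\infty,t_0).
\]
Hence $\ell\le M:=\ell(t_0)\exp\big(8\int_0^{r_0}\eps(r)\frac{dr}r\big)$. Then $H'=2\ell H\le2MH$, so $H(t)\ge H(t_0)e^{2M(t-t_0)}$. It remains to note that $\int_{B_r}u^2\,dx=\int_0^r\rho H(\log\rho)\,d\rho$.
\end{proof}

\section{Straightening the crack}\label{s:str}

Let $\Phi$ be a $C^1$-diffeomorphism between two neighborhoods of $0$ such that
\begin{equation}\label{eq:Phi}
\Phi(0)=0,\qquad\Jac\Phi(x)=\Id+O(|x|),\qquad\Phi(x)\in\Gamma\iff x\in\tilde\Gamma.
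\end{equation}
For Theorem \ref{t:main} it is enough to take $\Phi(x)=(x',x_N+g(x'),x_{N+1})$. Fix $\bar r\le r_0/4$ so small that $\Phi$ is defined on $\overline{B_{2\bar r}}$ and $B_{r/2}\subset\Phi(B_r)\subset B_{2r}$ for all $r\le2\bar r$. With $J=\Jac\Phi$, set
\[
v=u\circ\Phi,\qquad A=|\det J|\,J^{-1}(J^{-1})^T,\qquad\tilde f=|\det J|\,f\circ\Phi,\qquad\delta(r)=r+\eps(4r).
\]
For $r\le\bar r$ we have $v\in H^1_{\tilde\Gamma}(B_r)$. By Lemma \ref{l:min} and a change of variables,
\begin{equation}\label{eq:v}
\int_{B_r}\nabla v\cdot\nabla z\,dx=\int_{B_r}\big(\tilde fvz-(A-\Id)\nabla v\cdot\nabla z\big)\,dx
\quad\text{for all }z\in H^1_0(B_r)\cap H^1_{\tilde\Gamma}(B_r).
\end{equation}

\begin{lem}\label{l:err}
For all $r\le\bar r$ and $w,z\in H^1(B_r)$,
\[
\int_{B_r}\big(|\tilde fwz|+|(A-\Id)\nabla w\cdot\nabla z|\big)\,dx\le C\delta(r)\sqrt{Q_r(w)Q_r(z)}.
\]
\end{lem}

\begin{proof}
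Let $\bar w$ be as in \eqref{eq:ext} and apply \eqref{eq:form} to $\bar w\circ\Phi^{-1}\in H^1_0(B_{4r})$. This gives $\int_{B_r}|\tilde f|w^2\le C\eps(4r)Q_r(w)$, and the same holds for $z$. Since $|A-\Id|\le Cr$ in $B_r$, the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

We now work in the Hilbert space $X=H^1_{\tilde\Gamma}(B_1)$, with norm $\|\cdot\|=Q_1^{1/2}$ and scalar product $\langle\cdot,\cdot\rangle$. Let $Z=X\cap H^1_0(B_1)$. For $k\ge1$, let $X_k$ consist of the functions $|x|^{k/2}\psi(x/|x|)$ with $\psi$ in the eigenspace of $\mu_k$. By Lemma \ref{l:hom}, $X_k\subset X$.

\begin{lem}\label{l:dec}
The space $X$ is the orthogonal sum of $Z$ and the spaces $X_k$, $k\ge1$.
\end{lem}

\begin{proof}
The cylindrical transform of $\Psi=|x|^{k/2}\psi(x/|x|)\in X_k$ is $e^{\alpha s}\psi(\theta)$, where $\alpha=\frac k2+\kappa$ satisfies $\alpha^2=\mu_k+\kappa^2$. Let $w$ be smooth and vanish near $\tilde\Gamma$. By \eqref{eq:cyl} and \eqref{eq:eig},
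\begin{equation}\label{eq:orth}
\langle w,\Psi\rangle=\int_{\Cy_0}(\alpha W_s+\alpha^2W)e^{\alpha s}\psi\,ds\,dS=\Big(\frac k2+\kappa\Big)\int_{\Sp}w\psi\,dS.
\end{equation}
By density this holds for all $w\in X$. Hence the spaces $X_k$ are mutually orthogonal. By the completeness of the eigenfunctions, $w$ is orthogonal to all of them exactly when $w=0$ on $\Sp$.
\end{proof}

Let $L$ be the bounded operator on $X$ which vanishes on $Z$ and acts on $X_k$ as multiplication by $\sigma_k=2^{-k/2}$. For $2^{-j}\le\bar r$, put $v_j=v(2^{-j}\,\cdot)\in X$.

\begin{lem}\label{l:rec}
We have $\|v_{j+1}-Lv_j\|\le C\delta(2^{-j})\|v_j\|$.
\end{lem}

\begin{proof}
Let $z_j$ be the orthogonal projection of $v_j$ on $Z$. We test \eqref{eq:v} with $z_j(2^j\,\cdot)$, apply Lemma \ref{l:err} and rescale, obtaining
\[
\|z_j\|^2=\langle v_j,z_j\rangle=\int_{B_1}\nabla v_j\cdot\nabla z_j\,dx\le C\delta(2^{-j})\|v_j\|\,\|z_j\|.
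\]
The dilation $Tw=w(\cdot/2)$ is bounded on $X$. It agrees with $L$ on every $X_k$, hence on $Z^\perp$ by Lemma \ref{l:dec}. Therefore $v_{j+1}-Lv_j=(T-L)v_j=Tz_j$, and the estimate follows.
\end{proof}

\section{The blow-up limit}\label{s:blow}

The next lemma uses only the diagonal form of $L$.

\begin{lem}\label{l:seq}
Let $y_j\in X\setminus\{0\}$ satisfy $\|y_{j+1}-Ly_j\|\le\delta_j\|y_j\|$, where $\sum_j\delta_j<\infty$. Then either $\|y_{j+1}\|/\|y_j\|\to0$, or there is $k\ge1$ such that $\sigma_k^{-j}y_j$ converges to a non-zero element of $X_k$.
\end{lem}

\begin{proof}
Let $P_k$ be the orthogonal projection on $X_1\oplus\dots\oplus X_k$, with $P_0=0$. For every $k$,
\[
\|y_{j+1}\|\le\|P_ky_j\|+(\sigma_{k+1}+\delta_j)\|y_j\|.
\]
So the first alternative holds if $\|P_ky_j\|=o(\|y_j\|)$ as $j\to\infty$ for every $k$. Otherwise, let $k\ge1$ be the least index for which this fails, and put
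\[
p_j=\|P_ky_j\|,\qquad q_j=\|y_j-P_ky_j\|.
\]
There is $K>0$ such that $q_j\le Kp_j$ for infinitely many $j$. For any such $j$ we have $0<\|y_j\|\le(1+K)p_j$, and hence, with $\delta_j'=(1+K)\delta_j$,
\[
p_{j+1}\ge(\sigma_k-\delta_j')p_j,\qquad q_{j+1}\le\sigma_{k+1}q_j+\delta_j'p_j.
\]
If in addition $j$ is large enough, then, since $\sigma_{k+1}<\sigma_k$,
\begin{equation}\label{eq:cone}
\frac{q_{j+1}}{p_{j+1}}\le\frac{\sigma_{k+1}\,q_j/p_j+\delta_j'}{\sigma_k-\delta_j'}\le K.
\end{equation}
By induction, \eqref{eq:cone} holds for all large $j$. Taking upper limits in its first inequality, we find $q_j/p_j\to0$. Also $\|P_{k-1}y_j\|=o(\|y_j\|)$ by the choice of $k$. Thus, if $\Pi=P_k-P_{k-1}$ is the projection on $X_k$,
\begin{equation}\label{eq:dom}
\|y_j-\Pi y_j\|=o(\|y_j\|).
\end{equation}

For large $j$ the vectors $d_j=\sigma_k^{-j}\Pi y_j$ are therefore non-zero and satisfy
\[
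\|d_{j+1}-d_j\|=\sigma_k^{-j-1}\|\Pi(y_{j+1}-Ly_j)\|\le C\delta_j\|d_j\|.
\]
So $\|d_{j+1}\|/\|d_j\|$ lies between $1-C\delta_j$ and $1+C\delta_j$. As $\sum_j\delta_j<\infty$, the norms $\|d_j\|$ eventually stay between two positive constants. The same inequality then shows that $d_j$ converges, and its limit is not zero. By \eqref{eq:dom}, $\sigma_k^{-j}y_j$ has the same limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $r=2^{-j}\le\bar r$. By \eqref{eq:hardy}, the inclusion $B_{r/2}\subset\Phi(B_r)$ and Proposition \ref{p:finite},
\[
\|v_j\|^2\ge c\,r^{-N-1}\int_{B_{r/2}}u^2\,dx\ge c\,2^{-j(2M+1-N)}.
\]
Hence $v_j\ne0$, and $\|v_{j+1}\|/\|v_j\|$ does not tend to $0$. By Lemmas \ref{l:dini}, \ref{l:rec} and \ref{l:seq}, there are $k_0\ge1$ and $\Psi=|x|^{k_0/2}\psi(x/|x|)\in X_{k_0}\setminus\{0\}$ such that $2^{jk_0/2}v_j\to\Psi$ in $X$. By scaling, this means that
\begin{equation}\label{eq:exp}
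Q_r(v-\Psi)=o(r^{N-1+k_0})
\end{equation}
along $r=2^{-j}$. Since $Q_r$ is non-decreasing in $r$, \eqref{eq:exp} holds as $r\to0^+$ without restriction. Taking $r=2\lambda$, we get $\lambda^{-k_0/2}v(\lambda\,\cdot)\to\Psi$ in $H^1(B_2)$ as $\lambda\to0^+$.

Finally, $u(\lambda x)=v(\lambda F_\lambda(x))$, where the diffeomorphisms $F_\lambda(x)=\lambda^{-1}\Phi^{-1}(\lambda x)$ tend to the identity in $C^1(\overline{B_1})$. For small $\lambda$, the operators $w\mapsto w\circ F_\lambda$ are uniformly bounded from $H^1(B_2)$ to $H^1(B_1)$. Moreover $w\circ F_\lambda\to w$ in $H^1(B_1)$ for smooth $w$, hence by density for $w=\Psi$. This proves \eqref{eq:main}.
\end{proof}

We end with the additional assertions of \cite[Theorem 6.7]{DF}, which we prove for any $\Phi$ satisfying \eqref{eq:Phi}. The map used in \cite{DF} is the local inverse of
\[
y\mapsto\Big(1+\frac{g(y')^2-2g(y')y_N}{|y|^2}\Big)^{-1/2}\big(y',y_N-g(y'),y_{N+1}\big).
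\]
It satisfies \eqref{eq:Phi}, because the scalar factor is $1+O(|y|)$ and has bounded gradient near $0$.

\begin{thm}\label{t:coef}
In the setting of Theorem \ref{t:main}, $\mathcal N(r)\to k_0/2$ as $r\to0^+$. Furthermore, let $Y$ be an eigenfunction of \eqref{eq:eig} for $\mu_{k_0}$, extended as a homogeneous function of degree $0$. Put $b=k_0/2$, $a=N-1+b$, $\varphi(s)=\int_{\Sp}v(s\theta)Y(\theta)\,dS$, and
\[
\Upsilon(s)=\int_{B_s}\big(\tilde fvY-(A-\Id)\nabla v\cdot\nabla Y\big)\,dx+\int_{\partial B_s}(A-\Id)\nabla v\cdot\frac x{|x|}\,Y\,dS.
\]
Then, for every $R\in(0,\bar r)$,
\begin{equation}\label{eq:coef}
\int_{\Sp}\psi Y\,dS=R^{-b}\varphi(R)+\frac1{a+b}\int_0^R\Big(\frac a{s^{a+1}}+\frac{b\,s^{b-1}}{R^{a+b}}\Big)\Upsilon(s)\,ds.
\end{equation}
As $Y$ runs through an orthonormal basis of the eigenspace, \eqref{eq:coef} gives the coefficients of $\psi$.
\end{thm}

\begin{proof}
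Let $u_r=r^{-b}u(r\,\cdot)$. By \eqref{eq:form}, \eqref{eq:main} and \eqref{eq:orth},
\[
\mathcal N(r)+\kappa=\big(1+O(\eps(r))\big)\frac{Q_1(u_r)}{\int_{\Sp}u_r^2\,dS}\to\frac{\|\Psi\|^2}{\int_{\Sp}\psi^2\,dS}=b+\kappa.
\]

Next, \eqref{eq:exp} gives $s^{-b}\varphi(s)\to\int_{\Sp}\psi Y\,dS$ as $s\to0^+$. For $0<\lambda<R$ let
\[
\zeta(s)=s^b\big(\max\{s,\lambda\}^{-a-b}-R^{-a-b}\big).
\]
The function $z=\zeta(|x|)Y$ is admissible in \eqref{eq:v} with $r=R$, being the product of $|x|^bY$ and a Lipschitz function vanishing on $\partial B_R$. Since $(s^N\zeta')'=\mu_{k_0}s^{N-2}\zeta$ for $s\ne\lambda$, integration by parts on $(0,\lambda)$ and $(\lambda,R)$ shows that the left side of \eqref{eq:v} is
\[
\int_0^R\big(s^N\varphi'\zeta'+\mu_{k_0}s^{N-2}\varphi\zeta\big)\,ds=(a+b)\big(\lambda^{-b}\varphi(\lambda)-R^{-b}\varphi(R)\big).
\]
By Fubini's theorem, the right side is $-\int_0^R\zeta'\Upsilon\,ds$. As $|\zeta'(s)|\le(a+b)s^{-a-1}$, formula \eqref{eq:coef} follows by dominated convergence as $\lambda\to0^+$, provided that $s^{-a-1}\Upsilon(s)\in L^1(0,R)$.

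To check this, note that $Q_r(v)\le Cr^{N-1+2b}$ by \eqref{eq:exp}, while $Q_r(Y)=Cr^{N-1}$. We estimate the volume term of $\Upsilon$ by Lemma \ref{l:err}, and the surface term by $|A-\Id|\le Cr$ and the Cauchy--Schwarz inequality. This gives
\[
\int_{r/2}^r|\Upsilon|\,ds\le C\delta(r)r^{a+1}+Cr\|\nabla v\|_{L^2(B_r)}\|Y\|_{L^2(B_r)}\le C\delta(r)r^{a+1}.
\]
Dividing by $r^{a+1}$ and summing over $r=2^{-j}$, we conclude by Lemma \ref{l:dini}.
\end{proof}

\appendix
\section{Eigenvalues on the slit sphere}\label{app}

In \cite{DF}, formula \eqref{eq:mu} is deduced from the edge expansions of \cite{CDD}. We verify it directly by differentiating along the edge, a standard device for flat slits (see for instance \cite{DS}). Write $(x_N,x_{N+1})=(\rho\cos\vartheta,\rho\sin\vartheta)$ with $0\le\vartheta\le2\pi$.

The function $\rho^{k/2}\sin(k\vartheta/2)$ is harmonic off $\tilde\Gamma$ and homogeneous of degree $k/2$. Its restriction to $\Sp$ is continuous, belongs to $H^1(\Sp)$ and vanishes on $\Sigma$, so it lies in $H^1_0(\Sp\setminus\Sigma)$. Hence every $\mu_k$ is an eigenvalue.

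For the converse, let $\mathcal P_\alpha$ be the space of functions which are homogeneous of degree $\alpha$, harmonic off $\tilde\Gamma$, and in $H^1_{\tilde\Gamma}(B_R)$ for all $R$. Local square integrability forces $\mathcal P_\alpha=\{0\}$ for $\alpha\le-\frac{N+1}2$. Let $P\in\mathcal P_\alpha$ and $i\le N-1$. The difference quotients $P_\tau=(P(\cdot+\tau e_i)-P)/\tau$, $0<\tau<1$, are harmonic off $\tilde\Gamma$ and belong to every $H^1_{\tilde\Gamma}(B_R)$. Testing with $P_\tau$ times the square of a cut-off function gives
\[
\|P_\tau\|_{H^1(B_R)}\le C\|P_\tau\|_{L^2(B_{R+1})}\le C\|\nabla P\|_{L^2(B_{R+2})}.
\]
Letting $\tau\to0$, we obtain $\partial_iP\in\mathcal P_{\alpha-1}$.

Now let $\psi$ be an eigenfunction with eigenvalue $\mu$. Since $\psi$ has zero trace on $\Sigma$, it is not constant, so $\mu=\gamma(\gamma+N-1)$ for some $\gamma>0$. By Lemma \ref{l:hom}, $|x|^\gamma\psi(x/|x|)\in\mathcal P_\gamma$. By the above, this function has a non-zero derivative in the variables $x'$ of maximal order $m\ge0$. That derivative belongs to $\mathcal P_{\gamma-m}$ and does not depend on $x'$. It therefore equals $\rho^{\gamma-m}h(\vartheta)$, where
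\[
h''+(\gamma-m)^2h=0,\qquad h(0)=h(2\pi)=0,\qquad h\not\equiv0.
\]
It follows that $2(\gamma-m)$ is an integer. Thus $\gamma=k/2$ for some integer $k\ge1$, and $\mu=\mu_k$.

\end{document}
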